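\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[width=160mm]{geometry}

\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}
\newtheorem*{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\whPsi}{\widehat{\Psi}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Finite-gap criterion for Fuchsian equations]
{A short proof of the finite-gap criterion for Fuchsian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A.~O.~Smirnov proved that a Heun equation with half-odd exponent
differences and additional singular points of a certain type is finite-gap
exactly when the additional points are false. We give a short direct proof.
Necessity follows from one Laurent coefficient, and sufficiency from one
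linear relation among products of solutions. The formula for the solutions,
the spectral curve, bounds for its genus and the condition on a fifth
singular point are also derived.
\end{abstract}

\maketitle

\section*{Introduction}

The Schr\"odinger equation
\begin{equation}\label{eq:shr}
\psi_{xx}-u(x)\psi=E\psi
\end{equation}
with the even elliptic potential
\begin{equation}\label{pot}
u(x)=\sum_{i=0}^3m_i(m_i+1)\wp(x-\omega_i)
+\sum_{k=1}^M n_k(n_k+1)\{\wp(x-\delta_k)+\wp(x+\delta_k)\}
\end{equation}
is the elliptic form of a Fuchsian equation with $M+4$ singular points.
Here $m_i\geqslant0$ and $n_k\geqslant1$ are integers, $\omega_0=0$, and
$\omega_1,\omega_2,\omega_3$ are the half-periods. The case $M=0$ is the
Heun equation studied by Darboux and by Treibich and Verdier, and it is
always finite-gap. For $M=n_1=1$ Treibich \cite{Tr} found positions of
$\delta_1$ which give finite-gap potentials.

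The main theorem of Smirnov \cite[Theorem~1]{Sm} covers all $M$, $m_i$ and
$n_k$: \emph{the Fuchsian equation is finite-gap if and only if its $M$
additional singular points are false}. Smirnov deduces it from the theorem
of Gesztesy and Weikard \cite{GW} that an elliptic potential is finite-gap
if and only if all solutions of \eqref{eq:shr} are meromorphic for every
$E$. The whole difficulty lies in the latter theorem.

Several ways through this difficulty are known. In \cite{GW} sufficiency is
proved by Floquet theory and eigenvalue asymptotics, while necessity rests on
the Its--Matveev formula and on the work of Segal and Wilson. An elementary
proof of necessity was later given by Weikard \cite{W}. The proofs in
\cite{CEO} and \cite[\S2.4]{ER} use the differential Galois criterion of
\cite{BEG}. The work closest to ours is that of Takemura
\cite[Proposition~3.5]{T1}, \cite[Proposition~2.1 and \S4]{T2}, who proves
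sufficiency for $M=0$ and for $n_1=\dots=n_M=1$. He multiplies a common
eigenfunction of the period shifts by its mirror image and expands the
product in an explicit basis of even elliptic functions. Polynomial
dependence on $E$ is then extracted from the equations for the coefficients
of this expansion.

We also work with products of solutions, as Hermite did \cite[\S23.7]{WW},
but we never study how they depend on $E$. Elliptic products lie in a fixed
finite-dimensional space, so finitely many of them are linearly dependent,
and interpolation turns \emph{any} such dependence into a Novikov equation.
In the opposite direction we show that the coefficient of the logarithm at a
pole, multiplied by a monic polynomial in $E$, is zero. These two arguments
make up the proof of Proposition~\ref{prop:main}. Beyond the definition of
the Korteweg--de Vries (KdV) hierarchy, they need only Frobenius series and
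Liouville's theorem.

Section~2 recalls the change of variable from \cite{Sm}. In Section~3 we
obtain the criterion (Theorem~\ref{thm:main}) and then the accompanying
Theorems~3--5 of \cite{Sm}, with the genus estimate extended from
$M=n_1=1$ to all $M$ and $n_k$.

\section{Elliptic potentials and products of solutions}

In this section $u(x)$ is an elliptic function, not necessarily even. Put
\[
L=\partial_x^3-4u\partial_x-2u_x .
\]
The KdV hierarchy is given by the polynomials $J_j$ in $u,u_x,u_{xx},\dots$,
\[
J_{-1}=-\tfrac12,\qquad J_0=u,\qquad J_1=u_{xx}-3u^2,\qquad\dots,\qquad
\partial_xJ_{j+1}=LJ_j ,
\]
which have no constant term for $j\geqslant0$.

\begin{dfn}[see \cite{DMN,GH}]
The potential $u$ is \emph{finite-gap} if it satisfies a Novikov equation
\begin{equation}\label{eq:nov}
J_g+c_1J_{g-1}+\dots+c_gJ_0=\const
\end{equation}
with constant $c_m$. The least possible order $g$ is the (arithmetic)
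\emph{genus} of $u$.
\end{dfn}

If $\psi_1,\psi_2$ is a basis of local solutions of \eqref{eq:shr}, then
$\psi_1^2,\psi_1\psi_2,\psi_2^2$ is a basis of local solutions of
\begin{equation}\label{eq:prod}
LF=4EF_x .
\end{equation}
The following restatement of the definition is classical.

\begin{prop}[\cite{DMN,GH}]\label{prop:nov}
The potential $u$ satisfies a Novikov equation of order $g$ if and only if
\eqref{eq:prod} has a solution
\begin{equation}\label{eq:Psi}
\whPsi(x,E)=\gamma_0(x)E^g+\gamma_1(x)E^{g-1}+\dots+\gamma_g(x),
\qquad\gamma_0\not\equiv0 .
\end{equation}
Here $\gamma_0$ is a constant, which we always normalize to $1$, and the
$\gamma_j$ are polynomials in $u$ and its derivatives.
\end{prop}

\begin{proof}
Comparison of powers of $E$ turns \eqref{eq:prod} into
\begin{equation}\label{eq:rec}
\partial_x\gamma_0=0,\qquad 4\partial_x\gamma_{j+1}=L\gamma_j
\quad(0\leqslant j\leqslant g),\qquad\text{where }\gamma_{g+1}=0 .
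\end{equation}
For $\gamma_0=1$ the equations with $j<g$ say that
\begin{equation}\label{eq:gamma}
\gamma_j=-2\cdot4^{-j}(J_{j-1}+c_1J_{j-2}+\dots+c_jJ_{-1}),
\qquad 1\leqslant j\leqslant g,
\end{equation}
with constants $c_m$. The equation with $j=g$ is then the derivative of
\eqref{eq:nov}.
\end{proof}

Suppose from now on that at each pole $x_0$ of $u$ we have, with $t=x-x_0$,
\begin{equation}\label{eq:pole}
u=n(n+1)t^{-2}+u_0+u_1t+u_2t^2+\cdots,
\end{equation}
where $n=n(x_0)$ is a positive integer. The larger exponent $n+1$ gives a
holomorphic solution $\phi=t^{n+1}\sum_{j\geqslant0}\phi_jt^j$ of
\eqref{eq:shr}, where
\begin{equation}\label{eq:frob}
\phi_0=1,\qquad\phi_1=0,\qquad
j(j+2n+1)\phi_j=E\phi_{j-2}+\sum_{i=0}^{j-2}u_i\phi_{j-2-i}.
\end{equation}
A second solution is $\phi\theta$, where
\[
\theta=\int\frac{dt}{\phi^2}
=r(E)\log t+t^{-2n-1}\cdot(\text{holomorphic function}),
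\qquad r(E)=\Res_{t=0}\phi^{-2}.
\]
By \eqref{eq:frob}, $r(E)$ is a polynomial. All solutions are meromorphic at
$x_0$ exactly when $r(E)=0$, and in that case their poles at $x_0$ have order
at most $n$.

We now prove the Gesztesy--Weikard theorem for such potentials.

\begin{prop}\label{prop:main}
An elliptic potential with poles of the form \eqref{eq:pole} is finite-gap if
and only if $r(E)\equiv0$ at every pole.
\end{prop}

\begin{proof}
\emph{Necessity.} Fix a pole, and let $p(E)$ be the coefficient of $t^0$ in
the Laurent series of \eqref{eq:Psi}. It is a monic polynomial. Take any $E$
with $r(E)\ne0$. Being a solution of \eqref{eq:prod}, $\whPsi$ equals
$\phi^2q(\theta)$ for a polynomial $q$ of degree at most two with constant
coefficients. A circuit around the pole preserves $\whPsi$ and $\phi$ and adds
$2\pi\ii\,r(E)$ to $\theta$. So $q$ is periodic, hence constant. Then $\whPsi$
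vanishes at $t=0$, and $p(E)=0$. Thus $r(E)p(E)=0$ for all $E$, and
$r\equiv0$.

\emph{Sufficiency.} Now all solutions of \eqref{eq:shr} are meromorphic in
$\mathbb C$. Let $V$ be the space of elliptic functions which have poles only
at the poles $x_0$ of $u$, of order at most $2n(x_0)$. By Liouville's theorem
$D=\dim V$ is finite.

For every $E$ equation \eqref{eq:prod} has a nonzero solution in $V$. Indeed,
a shift by a period acts on a basis $\psi_1,\psi_2$ by a constant matrix. This
matrix has determinant $1$, since the Wronskian $W$ is constant. Hence for any
period $\Omega$ the determinant
\begin{equation}\label{eq:det}
\psi_1(x)\psi_2(x+\Omega)-\psi_2(x)\psi_1(x+\Omega)
\end{equation}
is elliptic. As a sum of products of solutions, it lies in $V$ and solves
\eqref{eq:prod}. If it vanishes identically for every $\Omega$, then
$\psi_2/\psi_1$ is elliptic, and we take $\psi_1^2=W/(\psi_2/\psi_1)_x$
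instead.

Choose such solutions $F_0,\dots,F_D$ for distinct values
$\varepsilon_0,\dots,\varepsilon_D$ of $E$. They satisfy a nontrivial linear
relation $\sum\alpha_iF_i=0$. Put
\begin{equation}\label{eq:interp}
G(x,E)=\sum_{i=0}^D\alpha_iF_i(x)\prod_{j\ne i}(E-\varepsilon_j).
\end{equation}
This polynomial in $E$ is nonzero, as one sees at a point $E=\varepsilon_i$
with $\alpha_i\ne0$. Since
$(L-4E\partial_x)F_i=-4(E-\varepsilon_i)\partial_xF_i$, we have
\[
(L-4E\partial_x)G=-4\prod_{j=0}^D(E-\varepsilon_j)\cdot
\partial_x\sum_{i=0}^D\alpha_iF_i=0 .
\]
By Proposition~\ref{prop:nov}, $u$ is finite-gap.
\end{proof}

\begin{rem}
The expressions used above are familiar in other settings. Up to a constant
factor, \eqref{eq:det} is an entry of the monodromy matrix with base point $x$
(cf.\ \cite{DMN}). Linear relations among squared eigenfunctions of a
finite-gap operator occur in \cite{MM}, and polynomials of the shape
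\eqref{eq:interp} are standard in the theory of the Neumann system
\cite{Mo,Mu}. What we add is that for an elliptic potential a count of
dimensions supplies the required relation, at arbitrary values of $E$. The
proof of necessity is an elementary counterpart of the argument in
\cite[\S2.4]{ER} that a unipotent monodromy matrix lying in a torus is trivial.
\end{rem}

Finally, let $u$ have genus $g$, and let $\whPsi$ be of degree $g$. The
expression
\begin{equation}\label{eq:w}
w^2=(u+E)\whPsi^2+\tfrac14\whPsi_x^2-\tfrac12\whPsi\whPsi_{xx}
\end{equation}
has $x$-derivative $-\frac12\whPsi\,(L-4E\partial_x)\whPsi=0$, and its leading
term is $E^{2g+1}$. Therefore
\begin{equation}\label{eq:curve}
w^2=\prod_{j=1}^{2g+1}(E-E_j)
\end{equation}
with constants $E_j$. As usual \cite{GH}, \eqref{eq:curve} is called the
\emph{spectral curve} of $u$, and the $E_j$ are its \emph{gap edges}.

\section{From the Schr\"odinger equation to the Fuchsian equation}

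Let $z_1=0$, $z_2=1$, $z_3=a$, $b_1,\dots,b_M$ be distinct complex numbers. Put
\begin{gather*}
T(z)=z(z-1)(z-a),\qquad
A(z)=\prod_{i=1}^3(z-z_i)^{m_i}\prod_{k=1}^M(z-b_k)^{2n_k},\\
N=m_0+m_1+m_2+m_3+2(n_1+\dots+n_M).
\end{gather*}
In this notation the equation considered in \cite{Sm} is
\begin{equation}\label{eq:fuchs}
y''+P(z)y'+Q(z)y=0,
\end{equation}
where
\begin{gather}
P=\frac{T'}{2T}-\frac{A'}A,\qquad
4TQ=N(N-2m_0-1)z+\lambda+\sum_{k=1}^M\frac{2n_k\rho_k}{z-b_k},
\label{eq:PQ}\\
\rho_k=n_kT'(b_k)+T(b_k)\Biggl(\sum_{i=1}^3\frac{2m_i}{b_k-z_i}
+\sum_{j\ne k}\frac{4n_j}{b_k-b_j}\Biggr).\notag
\end{gather}
A point $b_k$ with $n_k=0$ would not enter the equation, so the assumption
$n_k\geqslant1$ loses nothing.

Take the Weierstrass function with $e_i=\wp(\omega_i)=(a+1)/3-z_i$. This fixes
the scale of $x$, which affects neither the finite-gap property nor the genus.
The substitution
\begin{equation}\label{eq:change}
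\wp(x)=e_1-z,\qquad\wp(\delta_k)=e_1-b_k,\qquad
y=\sqrt{A(z)}\,\psi,\qquad E=\lambda+\const
\end{equation}
takes \eqref{eq:shr}, \eqref{pot} to \eqref{eq:fuchs}, \eqref{eq:PQ}.

Let us verify this. We have $z_x^2=-4T$, and by the addition theorem
\begin{gather}
\wp(x-\omega_i)=e_i-\frac{T'(z_i)}{z-z_i}\qquad(i=1,2,3),\label{eq:half}\\
\wp(x-\delta_k)+\wp(x+\delta_k)
=2\wp(\delta_k)-\frac{4T(b_k)}{(z-b_k)^2}-\frac{2T'(b_k)}{z-b_k}.\notag
\end{gather}
Equation \eqref{eq:shr} becomes $4T\psi_{zz}+2T'\psi_z+(u+E)\psi=0$. Hence $y$
satisfies \eqref{eq:fuchs} with the stated $P$ and with
\begin{equation}\label{eq:Qh}
4TQ=4T(h^2-h')-2T'h+u+E,\qquad h=\frac{A'}{2A}.
\end{equation}
On the right-hand side the poles at $z_i$ and the double poles at $b_k$ cancel.
The residue at $b_k$ is $2n_k\rho_k$, and the behaviour at infinity is
$N(N-2m_0-1)z+O(1)$. This gives \eqref{eq:PQ} for a suitable constant in
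\eqref{eq:change}.

The points $\omega_i$, $\pm\delta_k$ are distinct modulo periods. So the poles
of \eqref{pot} have the form \eqref{eq:pole}, with $n=m_i$ or $n=n_k$.

\section{The criterion and the finite-gap solutions}

\begin{dfn}[cf.\ \cite{Sm}]
Equation \eqref{eq:fuchs}, \eqref{eq:PQ} is \emph{finite-gap} of genus $g$ if
the potential \eqref{pot} is. The singular point $b_k$ is \emph{false} if, for
every $\lambda$, no solution has a logarithmic term at $b_k$.
\end{dfn}

\begin{thm}[{\cite[Theorem~1]{Sm}}]\label{thm:main}
For equation \eqref{eq:fuchs}, \eqref{eq:PQ} to be finite-gap it is necessary
and sufficient that all the points $b_1,\dots,b_M$ be false.
\end{thm}

\begin{proof}
At a pole $\omega_i$ the potential is even in $t$. By \eqref{eq:frob} so is
$\phi^2$, whence $r\equiv0$. Near each of the points $\pm\delta_k$ the function
$z$ is a local coordinate and $\sqrt A$ is holomorphic. So $r\equiv0$ at these
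points exactly when $b_k$ is false. Now apply Proposition~\ref{prop:main}.
\end{proof}

The criterion is proved. We turn to the results which accompany it in
\cite{Sm}, beginning with five singular points.

\begin{thm}[{\cite{Tr}, \cite[Theorem~3]{Sm}}]\label{thm:five}
Let $M=n_1=1$, $b=b_1$ and $\mu_i=m_i+\frac12$. Equation \eqref{eq:fuchs},
\eqref{eq:PQ} is finite-gap if and only if
\begin{equation}\label{eq:b}
\mu_0^2-\frac{\mu_1^2\,a}{b^2}-\frac{\mu_2^2\,(1-a)}{(b-1)^2}
-\frac{\mu_3^2\,a(a-1)}{(b-a)^2}=0 .
\end{equation}
For all $m_i\geqslant0$ and $a\ne0,1$ this equation has six roots
$b\notin\{0,1,a\}$, counted with multiplicity.
\end{thm}

\begin{proof}
At the pole $\delta=\delta_1$ we have $n=1$, and \eqref{eq:frob} gives
$r(E)=-2\phi_3=-u_1/9$. By the duplication formula
$8\wp'(2\delta)=\sum_{i=0}^3\wp'(\delta-\omega_i)$,
\[
u_1=\sum_{i=0}^3m_i(m_i+1)\wp'(\delta-\omega_i)+2\wp'(2\delta)
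=\sum_{i=0}^3\mu_i^2\,\wp'(\delta-\omega_i).
\]
By \eqref{eq:half} the last sum is the left-hand side of \eqref{eq:b}
multiplied by $\wp'(\delta)\ne0$. So \eqref{eq:b} says that $b$ is false, and
Theorem~\ref{thm:main} applies. The rational function of $b$ in \eqref{eq:b}
has three double poles and equals $\mu_0^2\ne0$ at infinity, so it has six
finite zeros.
\end{proof}

\begin{rem}
After multiplication by $T(b)^2$, \eqref{eq:b} is the sextic of \cite{Sm} with
$k_j=\mu_j$. The value $k_j=m_j-\frac12$ given in the arXiv text is a misprint,
as the examples in its appendix confirm.
\end{rem}

\begin{thm}[{cf.\ \cite[Theorem~4]{Sm}}]\label{thm:poly}
Let equation \eqref{eq:fuchs}, \eqref{eq:PQ} be finite-gap of genus $g$. Then
\[
\Psi(\lambda,z)=A(z)\whPsi(x,E)
\]
solves the third-order equation for products of solutions of \eqref{eq:fuchs}.
It is a polynomial of degree $N$ in $z$ and of degree $g$ in $\lambda$, and the
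coefficient of $\lambda^g$ is $A(z)$. Moreover,
\begin{equation}\label{eq:genus}
\max_{i,k}\{m_i,n_k\}\leqslant g\leqslant\sum_{i=0}^3m_i+\sum_{k=1}^Mn_k .
\end{equation}
\end{thm}

\begin{proof}
The first assertion holds because $y=\sqrt A\,\psi$. Let $U$ be the linear span
of $\gamma_0,\dots,\gamma_g$. By \eqref{eq:gamma} it is also the span of
$1,J_0,\dots,J_{g-1}$, so $\dim U=g+1$ by the minimality of $g$. The elements
of $U$ are elliptic and have poles only at the poles of $u$. They are even, by
induction from \eqref{eq:rec}.

By \eqref{eq:rec}, for each $f\in U$ there is $f^*\in U$ with $4f^*_x=Lf$. If
$f=t^{-s}+\cdots$ at a pole \eqref{eq:pole}, with $s\geqslant0$, then
\[
Lf=(s+1)(2n-s)(2n+s+2)\,t^{-s-3}+\cdots .
\]
Thus $f^*$ has a pole of order exactly $s+2$, unless $s=2n$. Orders of poles in
$U$ are bounded, so only the orders $2,4,\dots,2n$ can occur. Starting from
$f=1$, we see that all of them do occur. In particular $\dim U\geqslant n+1$,
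which is the lower bound in \eqref{eq:genus}.

Suppose that the coefficients of $t^{-2},t^{-4},\dots,t^{-2n}$ in $f\in U$
vanish at every $\omega_i$ and every $\delta_k$. Then the even function $f$ has
no poles and is constant. Hence $\dim U\leqslant1+\sum m_i+\sum n_k$, which is
the upper bound.

In the variable $z$ the $\gamma_j$ are rational. Their poles have order at most
$m_i$ at $z_i$ and at most $2n_k$ at $b_k$, and their greatest order of growth
at infinity is exactly $m_0$. Since $\deg A=N-m_0$, the functions $A\gamma_j$
are polynomials whose greatest degree is $N$. Finally, $A\gamma_0=A$.
\end{proof}

For $M=n_1=1$ the upper bound in \eqref{eq:genus} is the bound
$g\leqslant N-1$ of \cite{Sm}. Following poles through the recursion
\eqref{eq:rec} is a standard device; compare \cite{GUW}. The last step is
Hermite's, as in \cite{Sm,T1}.

\begin{thm}[{\cite[Theorem~5]{Sm}}]
A finite-gap equation \eqref{eq:fuchs}, \eqref{eq:PQ} has the solutions
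\begin{equation}\label{eq:Y}
Y_{1,2}=\sqrt{\Psi(\lambda,z)}\,
\exp\left(\pm\frac{\ii\nu}2\int\frac{A(z)\,dz}{\Psi(\lambda,z)\sqrt{T(z)}}\right),
\end{equation}
where
\begin{equation}\label{eq:nu}
\nu^2=\frac{T}{A^2}\left(2\Psi\Psi''-(\Psi')^2+2P\Psi\Psi'+4Q\Psi^2\right)
=\prod_{j=1}^{2g+1}(\lambda-\lambda_j)
\end{equation}
and the $\lambda_j$ correspond to the gap edges $E_j$ under \eqref{eq:change}.
For $\nu\ne0$ these solutions are linearly independent.
\end{thm}

\begin{proof}
Since the $\gamma_j$ are linearly independent, $\whPsi(\cdot,E)\not\equiv0$ for
every $E$. By \eqref{eq:w} both functions $v=(\frac12\whPsi_x\pm w)/\whPsi$
satisfy
\[
v_x+v^2=\frac{\frac12\whPsi\whPsi_{xx}-\frac14\whPsi_x^2+w^2}{\whPsi^2}=u+E .
\]
Hence the functions $\whPsi^{1/2}\exp(\pm w\int dx/\whPsi)$ solve
\eqref{eq:shr}, and their ratio is nonconstant if $w\ne0$. Multiply them by
$\sqrt A$, put $\nu=w$ and use $dx=dz/(2\ii\sqrt T)$. This gives \eqref{eq:Y}.
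In view of \eqref{eq:Qh}, the substitution \eqref{eq:change} turns
\eqref{eq:w} and \eqref{eq:curve} into \eqref{eq:nu}.
\end{proof}

\section*{Concluding remarks}

The proof of Theorem~\ref{thm:main} never uses the explicit form of the
condition $r\equiv0$. That form is known: the condition is equivalent to
$u_1=u_3=\dots=u_{2n-1}=0$ \cite{DG,GUW}. Evenness of the potential enters the
proof only to dispose of the half-periods.

The numbers $m_i$, $n_k$ do not determine the genus. For
$u=2\wp(x)+2\wp(x-\delta)+2\wp(x+\delta)$ the estimate \eqref{eq:genus} reads
$1\leqslant g\leqslant2$, and the examples in \cite{Sm} show that both values
occur.

\begin{thebibliography}{99}

\bibitem{BEG} A.~Braverman, P.~Etingof, D.~Gaitsgory,
\emph{Quantum integrable systems and differential Galois theory},
Transform. Groups \textbf{2} (1997), 31--56.

\bibitem{CEO} O.~Chalykh, P.~Etingof, A.~Oblomkov,
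\emph{Generalized Lam\'e operators},
Comm. Math. Phys. \textbf{239} (2003), 115--153.

\bibitem{DMN} B.~A.~Dubrovin, V.~B.~Matveev, S.~P.~Novikov,
\emph{Non-linear equations of Korteweg--de Vries type, finite-zone linear
operators, and Abelian varieties},
Russian Math. Surveys \textbf{31}:1 (1976), 59--146.

\bibitem{DG} J.~J.~Duistermaat, F.~A.~Gr\"unbaum,
\emph{Differential equations in the spectral parameter},
Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{ER} P.~Etingof, E.~Rains,
\emph{On algebraically integrable differential operators on an elliptic curve},
SIGMA \textbf{7} (2011), 062; arXiv:1011.6410.

\bibitem{GH} F.~Gesztesy, H.~Holden,
\emph{Soliton Equations and Their Algebro-Geometric Solutions}, Vol.~I,
Cambridge University Press, 2003.

\bibitem{GUW} F.~Gesztesy, K.~Unterkofler, R.~Weikard,
\emph{An explicit characterization of Calogero--Moser systems},
Trans. Amer. Math. Soc. \textbf{358} (2006), 603--656.

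\bibitem{GW} F.~Gesztesy, R.~Weikard,
\emph{Picard potentials and Hill's equation on a torus},
Acta Math. \textbf{176} (1996), 73--107.

\bibitem{MM} H.~P.~McKean, P.~van Moerbeke,
\emph{The spectrum of Hill's equation},
Invent. Math. \textbf{30} (1975), 217--274.

\bibitem{Mo} J.~Moser,
\emph{Various aspects of integrable Hamiltonian systems},
in: Dynamical Systems, Progr. Math. \textbf{8}, Birkh\"auser, 1980, 233--289.

\bibitem{Mu} D.~Mumford,
\emph{Tata Lectures on Theta II}, Birkh\"auser, 1984.

\bibitem{Sm} A.~O.~Smirnov,
\emph{Finite-gap solutions of the Fuchsian equations},
Lett. Math. Phys. \textbf{76} (2006), 297--316; arXiv:math/0310465.
Theorem numbers refer to the arXiv text.

\bibitem{T1} K.~Takemura,
\emph{The Heun equation and the Calogero--Moser--Sutherland system I: the Bethe
Ansatz method},
Comm. Math. Phys. \textbf{235} (2003), 467--494; arXiv:math/0103077.

\bibitem{T2} K.~Takemura,
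\emph{The Hermite--Krichever Ansatz for Fuchsian equations with applications to
the sixth Painlev\'e equation and to finite-gap potentials},
Math. Z. \textbf{263} (2009), 149--194; arXiv:math/0504540.

\bibitem{Tr} A.~Treibich,
\emph{Hyperelliptic tangential covers and finite-gap potentials},
Russian Math. Surveys \textbf{56}:6 (2001), 1107--1151.

\bibitem{W} R.~Weikard,
\emph{On rational and periodic solutions of stationary KdV equations},
Doc. Math. \textbf{4} (1999), 109--126.

\bibitem{WW} E.~T.~Whittaker, G.~N.~Watson,
\emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.

\end{thebibliography}

\end{document}
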